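# Is a Window Harder than a Stream? Optimal Sliding-Window Matching via Simultaneous Greedy Runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that maintains a $(2+\varepsilon)$-approximate maximum weight matching among the last $L$ edges of a stream, using $\tilde O(n)$ space for every fixed $\varepsilon>0$. The best ratio previously known in this space was $3+\varepsilon$, a bound that dates to 2013 for unweighted graphs. By a recent lower bound for one-pass algorithms, the constant $2$ is optimal. The algorithm, SimultaneousWindows, serves each window with up to $\ell$ greedy solutions that grow side by side, and its analysis compares their average with the optimum.

The same analysis gives a ratio of $(1+\varepsilon)k$ for weighted matching in hypergraphs of rank $k$. It also gives $2+\varepsilon$ for maximizing a weighted coverage function, accessed by a value oracle, under a cardinality constraint. For arbitrary monotone submodular functions, a separate argument lowers the best known sliding-window ratio from $3+\varepsilon$ to $21/8+\varepsilon$.

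## 1 Introduction

In many data streams only the recent past is of interest. The sliding-window model [DGIM02] captures this by asking for a solution over the last $L$ items, while allowing far too little memory to store them. For graphs on $n$ vertices the usual budget is $\tilde O(n)=n\cdot\mathrm{polylog}(n)$, known as semi-streaming space [FKM+05]. Maximum matching is among the most studied problems in this regime.

When edges never expire, the greedy algorithm has approximation ratio $2$, and the local ratio algorithm of Paz and Schwartzman [PS17] has ratio $2+\varepsilon$ for weighted graphs. Sliding-window algorithms have not matched these guarantees. Crouch, McGregor and Stubbs [CMS13] obtained $3+\varepsilon$ for unweighted graphs. A decade of work brought the weighted case to the same ratio [CS14, BdBM21, ADKN23]. This left open whether any ratio below $3$ is possible in semi-streaming space, and whether expiration makes the problem harder at all.

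The $(3+\varepsilon)$-approximations follow the smooth histogram approach [BO07]. They start a one-pass algorithm at every position of the stream. When two of these runs have nearly equal values, the runs between them are discarded. The weakness of this rule is that matchings of equal size may occupy different vertices. If two matchings of size $q$ share half of their endpoints, then together they block the edges at $3q$ vertices.

Our way around this weakness comes from the simultaneous greedy technique of Feldman, Harshaw and Karbasi [FHK20] for non-monotone submodular maximization. They grow $\ell$ greedy solutions at once and return the best. Any one solution may interact badly with the optimum, but an element lies in at most one of them, so it has little influence on their average. We apply this averaging to the vertices matched by greedy runs. Our runs cannot be kept disjoint, since some vertices may be matched by all of them. We show instead that every sufficiently long list of runs of bounded size has a position at which an average of the $\ell$ preceding runs is close, in Euclidean norm, to an average of the $\ell$ following runs. The later runs then account, on average, for edges that they never saw.

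The resulting algorithm has ratio $2+\varepsilon$ for weighted matching in general graphs. Its analysis uses little about matchings, and applies equally to hypergraphs and to coverage objectives. Table 1 summarizes the results.

| Problem | Reference | Ratio | Space |
|---|---|---|---|
| Unweighted matching | [CMS13] | $3+\varepsilon$ | $\tilde O(n)$ |
| Weighted matching | [BdBM21] | $3.5+\varepsilon$ | $\tilde O(n)$ |
| Weighted matching | [ADKN23] | $3+\varepsilon$ | $\tilde O(n)$ |
| Weighted matching | [ADKN23] | $2+\varepsilon$ | $\tilde O(\sqrt{nL})$ |
| Weighted matching | **Theorem 2** | $2+\varepsilon$ | $\tilde O(n)$ |
| Monotone submodular, $r$ items | [ELVZ17] | $3+\varepsilon$ | $\tilde O(r)$ |
| Weighted coverage, $r$ items | **Theorem 3** | $2+\varepsilon$ | $\tilde O(r)$ |
| Monotone submodular, $r$ items | **Theorem 9** | $21/8+\varepsilon$ | $\tilde O(r)$ |

*Table 1: Sliding-window algorithms for fixed $\varepsilon$. In Theorems 2 and 3, the hidden factor is exponential in $1/\varepsilon$.*

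On the hardness side, a recent preprint of Assadi, Jiang and Xiang [AJX26] shows that no constant ratio below $2$ is achievable in semi-streaming space, even without expiration. The two models therefore have the same approximation threshold. None of our algorithmic results depends on that work.

**Organization.** Section 1.1 discusses earlier work, and Section 2 fixes definitions. Section 3 contains SimultaneousWindows, a general analysis of it, and the applications to matching and coverage. Section 4 treats general submodular objectives. Section 5 addresses optimality, and Section 6 concludes.

### 1.1 Related Work

For weighted matching in sliding windows, the first ratio was about $9.03$ [CMS13]. It was improved to $6+\varepsilon$ by Crouch and Stubbs [CS14], to $3.5+\varepsilon$ by Biabani, de Berg and Monemizadeh [BdBM21], and to $3+\varepsilon$ by Alexandru, Dvořák, Konrad and Naidu [ADKN23]. The last paper is the closest to ours. It also reaches $2+\varepsilon$, but with $\tilde O(\sqrt{nL})$ space, which is about $n^{3/2}$ for dense windows. Like the last two papers, we use the algorithm of [PS17] as a subroutine, in the primal-dual presentation of Ghaffari and Wajc [GW19]. Krauthgamer and Reitblat [KR22] extend smooth histograms to subadditive objectives, at a constant-factor loss.

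For monotone submodular maximization under a cardinality constraint, thresholding gives a one-pass ratio of $2+\varepsilon$ [BMKK14], and this is asymptotically optimal in small space [FNSZ20]. In sliding windows, Chen, Nguyen and Zhang [CNZ16] obtained $4+\varepsilon$, and Epasto, Lattanzi, Vassilvitskii and Zadimoghaddam [ELVZ17] obtained $3+\varepsilon$.

We take the idea of averaging simultaneous greedy solutions from [FHK20]. A version with two solutions appeared earlier in [Kuh19]. Our substitute for disjointness, Lemma 5, is a consequence of a classical inequality of Hilbert type [HLP52]. Related facts appear in the theory of super-reflexive spaces [Jam72] and in margin bounds for threshold functions [FSSS03].

## 2 Preliminaries

### 2.1 Matchings and submodular functions

Let $V$ be a set of $n\ge2$ vertices. An *edge* is a nonempty set $e\subseteq V$ of at most $k$ vertices, with a weight $w(e)\in[W]=\{1,\dots,W\}$. Graphs are the case $k=2$, and parallel edges are allowed. A *matching* is a collection of pairwise disjoint edges.

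For a set function $f$, write $f(X\mid Y)=f(X\cup Y)-f(Y)$. The function is *monotone submodular* if the marginal $f(u\mid Y)$ is non-negative and non-increasing in $Y$. We assume $f(\varnothing)=0$. It is a *weighted coverage function* if there are a finite set $\Omega$, positive weights $\mu$ on $\Omega$, and sets $U_u\subseteq\Omega$ such that $f(S)=\mu(\bigcup_{u\in S}U_u)$. Facility location objectives have this form. Our algorithms never see $\Omega$ or the sets $U_u$. They only query $f$ on sets of stored items, which may include expired items.

### 2.2 Problem statement

Items $e_1,e_2,\dots$ arrive one at a time, and we identify each item with its position. *Time $T$* is the moment after $e_T$ has been processed. A query at time $T$ specifies a position $t\ge1$ with $T-L<t\le T$. It asks for a solution made of items from the *window* $[t,T]$. The standard model is the case $t=\max\{1,T-L+1\}$. We write $\mathrm{OPT}$ for the optimal value in the window. An algorithm has ratio $\rho$ if its answer always has value at least $\mathrm{OPT}/\rho$.

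In the matching problem the items are edges, and space is counted in words of $O(\log(nWL))$ bits. In the submodular problem a solution is a set of at most $r$ items, and space is counted in stored items. For that problem we assume that every nonzero singleton value lies in $[1,W]$.

### 2.3 Runs and footprints

Let $\mathcal G$ be a deterministic one-pass algorithm. A *run* $R$ is a copy of $\mathcal G$ that reads the stream from some position $s(R)$ onward.

Let $\Omega$ be a finite set with positive weights $\mu$. We assume that at each time $T\ge s(R)$ the run has a *footprint* $C_T(R)\subseteq\Omega$, with two properties:

- Footprints only grow: $C_T(R)\subseteq C_{T+1}(R)$.
- The number $\mu(C_T(R)\cap C_T(R'))$ can be computed from the states of $R$ and $R'$.

The *mass* of $R$ at time $T$ is $\mu(C_T(R))$. For unweighted greedy matching, the footprint is the set of matched vertices, and the mass is twice the size of the matching.

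Let $z_T(R)\in\mathbb R^\Omega$ be the indicator vector of $C_T(R)$. We use the inner product $\langle x,y\rangle=\sum_{\omega}\mu(\omega)x(\omega)y(\omega)$ and its norm. Thus the mass of $R$ equals both $\|z_T(R)\|^2$ and $\langle\mathbf 1,z_T(R)\rangle$.

## 3 Simultaneous Windows

SimultaneousWindows takes a one-pass algorithm $\mathcal G$, a target mass $B>0$, and an integer $\ell\ge1$. It keeps a list of runs ordered by their starts. Each listed run owns a *team* of at most $\ell$ runs. This team serves the windows that begin after the start of the previous listed run and no later than the start of the owner. A run that reaches mass $B$ is good enough for every window containing it, so we freeze a copy and stop tracking earlier starts.

To decide which run to remove from a full list $R_1,\dots,R_{4\ell}$, set
$$H=\sum_{d=1}^{\ell}\frac1d,\qquad \lambda_d=\frac1{dH}\quad(1\le d\le\ell).$$
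The weights $\lambda_d$ sum to $1$, and $H\ge\ln\ell$. For $\ell<p\le3\ell$, define
$$\Delta_p=\sum_{d=1}^{\ell}\lambda_d\,z_T(R_{p-d})-\sum_{d=1}^{\ell}\lambda_d\,z_T(R_{p+d}).\tag{1}$$
The value $\|\Delta_p\|^2$ is a fixed linear combination of the measures of pairwise intersections of footprints, so the algorithm can compute it.

> **Algorithm 1: SimultaneousWindows$(\mathcal G,B,\ell)$**
>
> The state is a list $R_1,\dots,R_m$, a team $\mathcal T(R_i)$ for each listed run, and a frozen run $R_0$. Initially the list is empty, and $R_0$ is a placeholder with $s(R_0)=0$. The list is renumbered after each removal.
>
> **When $e_T$ arrives:**
> 1. Append a new run $R$ with $s(R)=T$ and $\mathcal T(R)=\{R\}$.
> 2. Give $e_T$ to every run that belongs to at least one team.
> 3. If a listed run has mass at least $B$, let $R_i$ be the last such run. Replace $R_0$ by a frozen copy of $R_i$, and remove $R_1,\dots,R_i$ from the list.
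> 4. If $m=4\ell$, choose $p\in\{\ell+1,\dots,3\ell\}$ minimizing $\|\Delta_p\|$. Set $\mathcal T(R_{p+1})=\{R_{p+1},\dots,R_{p+\ell}\}$, and remove $R_p$ from the list.
> 5. Dissolve the teams owned by removed runs. Erase every run, other than $R_0$, that belongs to no remaining team.
>
> **On query $t$:** If $s(R_0)\ge t$, return $R_0$. Otherwise, find the first listed run $R_i$ with $s(R_i)\ge t$, and return a run of largest mass in $\mathcal T(R_i)$.

A run removed from the list continues to read the stream for as long as some team contains it. This prevents the errors of successive removals from adding up. We first record the cost of the algorithm and the feasibility of its answers.

**Observation 1.** *Algorithm 1 stores $O(\ell^2)$ runs. Every query is answered by a run that has read only items of the window.*

*Proof.* The list never has more than $4\ell$ runs, and a team has at most $\ell$ members. Step 4 never removes the last listed run. Hence at time $T$ the run started at $T$ is either last in the list or frozen as $R_0$, and the query procedure is well defined. Every team contains its owner, and no member starts before the owner. Thus the returned run starts at $t$ or later. ∎

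Updates use only the order of the starts. It therefore suffices to store each start as an age capped at $L$, which takes one word however long the stream is.

The next two theorems are obtained by executing Algorithm 1 for a geometric sequence of targets and reporting the best solution.

**Theorem 2.** *For every $\varepsilon\in(0,1]$, there is a deterministic sliding-window algorithm with ratio $(1+\varepsilon)k$ for maximum weight matching in hypergraphs with edges of size at most $k$. It uses*
$$2^{O(\sqrt k/\varepsilon)}\cdot n\log(nW)\log(2W)$$
*words, and its time per update or query is polynomial in this bound. In particular, graphs admit ratio $2+\varepsilon$ with $2^{O(1/\varepsilon)}\,n\log(nW)\log(2W)$ words.*

**Theorem 3.** *For every $\varepsilon\in(0,1]$, there is a deterministic sliding-window algorithm with ratio $2+\varepsilon$ for maximizing a weighted coverage function, given by a value oracle, over sets of at most $r$ items. It stores $2^{O(1/\varepsilon)}\,r\log(2rW)$ items.*

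For graphs with $W$ and $L$ polynomial in $n$, we may take $\varepsilon=1/\log\log n$ in Theorem 2. This gives ratio $2+o(1)$ in semi-streaming space.

Section 3.1 reduces both theorems to a single condition on footprints. Sections 3.2 and 3.3 verify that condition.

### 3.1 A meta-analysis based on footprints

The condition gives each optimal item a private region of $\Omega$. It asks that every run which has read the item, and has not reached the target, occupy enough of that region. For unweighted matching, the region of an optimal edge is its pair of endpoints, and a greedy run that has read the edge occupies at least one of them.

**Proposition 4.** *Let $O$ be a set of positions in the window $[t,T]$. Suppose there are pairwise disjoint sets $D_o\subseteq\Omega$ and real numbers $a_o$, for $o\in O$, such that*
$$\mu(C_{T'}(R)\cap D_o)\ge a_o\tag{2}$$
*whenever $s(R)\le o\le T'$ and the run $R$ has mass less than $B$ at time $T'$. Let $D=\bigcup_{o\in O}D_o$. Then the run returned by Algorithm 1 for this window has mass at least*
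$$\min\Big\{B,\ \sum_{o\in O}a_o-\frac{12}{H}\sqrt{B\,\mu(D)}\Big\}.$$

The proof uses two lemmata. The first shows that Step 4 always finds two averages that nearly agree.

**Lemma 5.** *If $R_1,\dots,R_{4\ell}$ all have mass at most $B$ at time $T$, then $\|\Delta_p\|\le12\sqrt B/H$ for some $p\in\{\ell+1,\dots,3\ell\}$.*

*Proof.* Let $K(\theta)=\sum_{d=1}^{\ell}\sin(d\theta)/d$. We first recall why $|K(\theta)|\le1+\pi$. As $K$ is odd and $2\pi$-periodic, we may assume $0<\theta\le\pi$. Let $q=\lfloor1/\theta\rfloor$. Each term with $d\le q$ has absolute value at most $\theta$, so these terms contribute at most $1$. Any sum of $\sin(d\theta)$ over consecutive values of $d$ has absolute value at most $1/\sin(\theta/2)\le\pi/\theta$. By summation by parts, the terms with $d>q$ therefore contribute at most $\pi/(\theta(q+1))\le\pi$.

Now fix $\omega\in\Omega$. Let $\alpha_p=z_T(R_p)(\omega)$ for $1\le p\le4\ell$, and let $\alpha_p=0$ for all other integers $p$. Define
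$$\beta_p=\sum_{d=1}^{\ell}\frac{\alpha_{p-d}-\alpha_{p+d}}{d}\qquad(p\in\mathbb Z).$$
Shifting indices gives
$$\sum_p\beta_pe^{\mathrm ip\theta}=2\mathrm i\,K(\theta)\sum_p\alpha_pe^{\mathrm ip\theta}.$$
By Parseval's identity, $\sum_p\beta_p^2\le4(1+\pi)^2\sum_p\alpha_p^2$.

For $\ell<p\le3\ell$ we have $\beta_p=H\Delta_p(\omega)$. Multiplying by $\mu(\omega)$ and summing over $\omega$ yields
$$H^2\sum_{p=\ell+1}^{3\ell}\|\Delta_p\|^2\le4(1+\pi)^2\sum_{p=1}^{4\ell}\|z_T(R_p)\|^2\le16(1+\pi)^2\,\ell B.$$
The sum on the left has $2\ell$ terms. Hence some $p$ satisfies $H^2\|\Delta_p\|^2\le8(1+\pi)^2B<144B$. ∎

The second lemma describes what is known about each team. We call $R_{i-1}$ the *predecessor* of $R_i$, including when $i=1$.

**Lemma 6.** *At every time $T$, each listed run $R_i$ satisfies one of the following.*

*(a) $s(R_i)=s(R_{i-1})+1$ and $\mathcal T(R_i)=\{R_i\}$.*

*(b) $\mathcal T(R_i)=\{Q_1,\dots,Q_\ell\}$, and there are a time $T_0\le T$ and runs $P_1,\dots,P_\ell$, possibly erased since, with these properties. All of these runs started by time $T_0$. Each $P_d$ has $s(P_d)\le s(R_{i-1})$ and has mass less than $B$ at time $T_0$. Moreover,*
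$$\Big\|\sum_{d}\lambda_d\,z_{T_0}(P_d)-\sum_{d}\lambda_d\,z_{T_0}(Q_d)\Big\|\le\frac{12\sqrt B}{H}.\tag{3}$$

*Proof.* We use induction on $T$. Once either condition holds for a run, it continues to hold until the team of that run or the start of its predecessor changes.

The run appended in Step 1 satisfies (a). Indeed, its predecessor starts at $T-1$, by the proof of Observation 1 or, for $T=1$, by initialization. Steps 2 and 5 change neither the team nor the predecessor of any listed run. Step 3 replaces the predecessor of the first surviving run by a copy with the same start.

Step 4 affects only $R_{p+1}$, whose predecessor becomes $R_{p-1}$. Take $T_0=T$, $P_d=R_{p-d}$ and $Q_d=R_{p+d}$, with indices as they were before the removal. After Step 3 all listed runs have mass less than $B$. Lemma 5 and the choice of $p$ now give (3), so (b) holds. ∎

*Proof of Proposition 4.* If $R_0$ is returned, its mass is at least $B$. Otherwise the query uses a listed run $R_i$ with $s(R_{i-1})<t\le s(R_i)$. We may assume that every member of its team has mass less than $B$ at time $T$.

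In case (a) of Lemma 6, the run $R_i$ starts at $t$ and has read all of $O$. Since the sets $D_o$ are disjoint, (2) shows that its mass is at least $\sum_oa_o$.

In case (b), consider the three averages
$$x=\sum_d\lambda_d\,z_{T_0}(P_d),\qquad y=\sum_d\lambda_d\,z_{T_0}(Q_d),\qquad y'=\sum_d\lambda_d\,z_T(Q_d).$$
Footprints only grow, so $y'\ge y$ coordinatewise. Split $O$ into $O_1=\{o\in O:o\le T_0\}$ and $O_2=O\setminus O_1$. For $j=1,2$, let $\chi_j$ be the indicator vector of $\bigcup_{o\in O_j}D_o$.

Each $Q_d$ started by time $T_0$, so it has read all of $O_2$. Summing (2) over $O_2$ and averaging over $d$ gives
$$\langle\chi_2,y'\rangle\ge\sum_{o\in O_2}a_o.\tag{4}$$
Each $P_d$ started before $t$, had read all of $O_1$ by time $T_0$, and had mass less than $B$ at that time. In the same way, $\langle\chi_1,x\rangle\ge\sum_{o\in O_1}a_o$. Therefore
$$
\begin{aligned}
\langle\chi_1,y'\rangle&\ge\langle\chi_1,y\rangle&&(y'\ge y)\\
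&\ge\langle\chi_1,x\rangle-\|\chi_1\|\,\|x-y\|&&\text{(Cauchy–Schwarz)}\\
&\ge\sum_{o\in O_1}a_o-\frac{12}{H}\sqrt{B\,\mu(D)}&&\text{(by (3) and }\|\chi_1\|^2\le\mu(D)).
\end{aligned}\tag{5}
$$
Finally, the largest mass in the team is at least the average mass, and $\chi_1+\chi_2\le\mathbf 1$ by disjointness. Thus
$$\max_d\mu(C_T(Q_d))\ge\sum_d\lambda_d\,\mu(C_T(Q_d))=\langle\mathbf 1,y'\rangle\ge\langle\chi_1,y'\rangle+\langle\chi_2,y'\rangle.$$
Adding (4) and (5) completes the proof. ∎

### 3.2 Analysis for Weighted Matchings

Here $\mathcal G$ is the local ratio algorithm of [PS17, GW19], with a parameter $\eta\in(0,1)$. A run keeps a stack and a potential $\varphi_v$ for each vertex $v$. Initially the stack is empty and all potentials are $0$. Write $\varphi(e)=\sum_{v\in e}\varphi_v$.

An arriving edge $e$ is ignored if $w(e)\le(1+\eta)\varphi(e)$. Otherwise the run computes $g_e=w(e)-\varphi(e)$, pushes $e$, and adds $g_e$ to $\varphi_v$ for every $v\in e$. To report a matching $M$, it scans the stack from top to bottom and takes each edge that is disjoint from those already taken. For $W=1$, this is the ordinary greedy algorithm.

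To turn potentials into a footprint, we write them in unary. Let $\Omega=V\times[W]$ with the counting measure, and set
$$C=\{(v,h):1\le h\le\varphi_v\}.$$
This set is never stored. Potentials only increase, and the footprints of two runs with potentials $\varphi$ and $\varphi'$ intersect in $\sum_v\min\{\varphi_v,\varphi'_v\}$ points. The next lemma restates the known properties of the algorithm in these terms.

**Lemma 7.** *At all times, a run satisfies the following.*

1. *Each $\varphi_v$ is an integer in $[0,W]$, and at most $1+\log_{1+\eta}W$ edges of the stack contain $v$.*
2. *$w(M)\ge|C|/k$.*
3. *Every edge $e$ that the run has read satisfies $|C\cap(e\times[w(e)])|\ge w(e)/(1+\eta)$.*

*Proof.* Suppose $e$ is pushed and $v\in e$. The new potential of $v$ is $\varphi_v+w(e)-\varphi(e)\le w(e)\le W$. The increase $g_e$ is a positive integer and exceeds $\eta\varphi(e)\ge\eta\varphi_v$. So the first push at $v$ makes $\varphi_v\ge1$, and each later push multiplies $\varphi_v$ by at least $1+\eta$. This proves the first claim.

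For every pushed edge $e$, the definition of $g_e$ gives
$$w(e)=g_e+\sum_{e'\text{ pushed before }e}|e\cap e'|\,g_{e'}.$$
Each pushed edge either belongs to $M$ or intersects an edge of $M$ that was pushed later. Summing over $e\in M$ thus gives $w(M)\ge\sum_{e\text{ pushed}}g_e$. Since $|C|=\sum_v\varphi_v=\sum_{e\text{ pushed}}|e|\,g_e$, the second claim follows.

Once $e$ has been read, $\varphi(e)\ge w(e)/(1+\eta)$, whether or not $e$ was pushed. Hence
$$|C\cap(e\times[w(e)])|=\sum_{v\in e}\min\{\varphi_v,w(e)\}\ge\min\{\varphi(e),w(e)\}\ge\frac{w(e)}{1+\eta}.\qquad∎$$

*Proof of Theorem 2.* Let $\eta=\varepsilon/4$ and $\ell=\lceil\exp(12\sqrt{2k}/\eta)\rceil$, so that $12\sqrt{2k}/H\le\eta$. Execute Algorithm 1 for each target $B=2^j$ with $0\le j\le\lceil\log_2(nW)\rceil$. On a query, report the heaviest of the matchings of the returned runs. By Observation 1, this matching lies in the window.

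Fix a window. Since $1\le\mathrm{OPT}\le nW$, some target satisfies $\mathrm{OPT}\le B<2\,\mathrm{OPT}$. Let $O$ be an optimal matching, and for $e\in O$ set
$$D_e=e\times[w(e)],\qquad a_e=\frac{w(e)}{1+\eta}.$$
The sets $D_e$ are disjoint because $O$ is a matching, and their union has size at most $k\cdot\mathrm{OPT}$. Condition (2) is the third claim of Lemma 7. By Proposition 4, the run returned for this target has mass at least
$$\min\Big\{\mathrm{OPT},\ \frac{\mathrm{OPT}}{1+\eta}-\frac{12\sqrt{2k}}{H}\,\mathrm{OPT}\Big\}\ge(1-2\eta)\,\mathrm{OPT}\ge\frac{\mathrm{OPT}}{1+\varepsilon}.$$
By the second claim of Lemma 7, its matching has weight at least $\mathrm{OPT}/((1+\varepsilon)k)$.

There are $O(\log(nW))$ targets, each with $O(\ell^2)$ runs. By the first claim of Lemma 7, a run occupies $O(n(1+\eta^{-1}\log W))$ words. The coefficients in (1) are rationals with $\mathrm{poly}(\ell)$ bits, so Step 4 can be carried out exactly with $\mathrm{poly}(\ell)$ further words and in polynomial time. As $\ell=2^{O(\sqrt k/\varepsilon)}$, the stated bounds follow. For graphs, apply the result with $k=2$ and $\varepsilon/2$. ∎

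### 3.3 Analysis for Coverage Functions

Here $\mathcal G$ is a version of the threshold algorithm of [BMKK14]. Given the target $B$ and a threshold $\tau\ge B/r$, a *threshold run* starts with $S=\varnothing$. It adds an arriving item $u$ to $S$ if $f(S)<B$ and $f(u\mid S)\ge\tau$.

**Observation 8.** *Let $f$ be monotone submodular. A threshold run always has $|S|\le f(S)/\tau$ and $|S|\le r$. If $f(S)<B$, then $f(u\mid S)\le\tau$ for every item $u$ that the run has read.*

*Proof.* Each accepted item raises $f(S)$ by at least $\tau$. After $r$ acceptances we have $f(S)\ge B$, and nothing more is accepted. If $f(S)<B$, then every item read either lies in $S$ or had marginal below $\tau$ on arrival. Marginals do not increase as $S$ grows. ∎

For a coverage function, let the footprint be $C=\bigcup_{u\in S}U_u$, so that the mass is $f(S)$. The value oracle is enough to measure intersections, because
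$$\mu(C\cap C')=f(S)+f(S')-f(S\cup S').$$

*Proof of Theorem 3.* Let $\eta=\varepsilon/6$ and $\ell=\lceil\exp(12/\eta)\rceil$. Execute Algorithm 1 with $\tau=B/r$ for each target $B=(1+\eta)^j/2$, where $0\le j\le\log_{1+\eta}(rW)$, and report the best set. Feasibility and the space bound follow from Observations 1 and 8.

Fix a window with $\mathrm{OPT}>0$. Then $1\le\mathrm{OPT}\le rW$, so some target satisfies $(1/2-\eta)\,\mathrm{OPT}\le B\le\mathrm{OPT}/2$. Let $O$ be an optimal set, and define
$$D_o=U_o\setminus\bigcup_{o'\in O,\ o'<o}U_{o'},\qquad a_o=\mu(D_o)-\frac Br.$$
These sets are disjoint, and $\mu(D)=\mathrm{OPT}$. If a run of mass less than $B$ has read $o$, then Observation 8 gives $\mu(D_o\setminus C)\le f(o\mid S)\le B/r$. This is condition (2). Moreover, $\sum_oa_o\ge\mathrm{OPT}-B\ge\mathrm{OPT}/2$. By Proposition 4, the returned set has value at least
$$\min\Big\{B,\ \frac{\mathrm{OPT}}2-\eta\sqrt{B\cdot\mathrm{OPT}}\Big\}\ge\Big(\frac12-\eta\Big)\mathrm{OPT}\ge\frac{\mathrm{OPT}}{2+\varepsilon}.\qquad∎$$

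## 4 General Submodular Objectives

An arbitrary monotone submodular function has no evident footprints, and we do not reach ratio $2+\varepsilon$ for it. We can still go below $3$ by letting the runs of a smooth histogram share their items. If two runs have similar values but little overlap, a mixture of their solutions reaches the target.

**Theorem 9.** *For every $\varepsilon\in(0,1]$, there is a deterministic sliding-window algorithm with ratio $21/8+\varepsilon$ for maximizing a monotone submodular function over sets of at most $r$ items. It stores $O(\varepsilon^{-2}\,r\log(2rW))$ items.*

For sets $X,Y$ of size at most $r$, define $\mathrm{Mix}(X,Y)$ as follows. List $X\setminus Y$ as $u_1,\dots,u_q$, and let $c_h=f(u_h\mid Y\cup\{u_1,\dots,u_{h-1}\})$. Add to $Y$ the $\min\{q,r-|Y|\}$ items with the largest $c_h$. The numbers $c_h$ sum to $f(X\mid Y)$, so for nonempty $X$ submodularity gives
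$$f(\mathrm{Mix}(X,Y))\ge f(Y)+\min\Big\{1,\frac{r-|Y|}{|X|}\Big\}\,f(X\mid Y).\tag{6}$$
Note that $\mathrm{Mix}(Y,Y)=Y$.

> **Algorithm 2: MixedWindows$(B,\eta)$**
>
> Keep a list of threshold runs with $\tau=9B/(8r)$. Their starts are $s_1<\dots<s_m$, and their solutions are $S_1,\dots,S_m$. Also keep a set $S_0$ and a position $s_0$, initially $\varnothing$ and $0$.
>
> **When $e_T$ arrives:**
> 1. Append a run starting at $T$, and give $e_T$ to all listed runs.
> 2. If $f(\mathrm{Mix}(S_i,S_j))\ge B$ for some $1\le i\le j\le m$, choose such a pair with $i$ largest. Set $S_0=\mathrm{Mix}(S_i,S_j)$ and $s_0=s_i$, and remove runs $1,\dots,i$.
> 3. While some $1\le i\le m-2$ has $f(S_i)\le f(S_{i+2})+\eta B$, remove run $i+1$.
>
> **On query $t$:** Return $S_0$ if $s_0\ge t$, and $\varnothing$ otherwise.

After Step 2, every remaining pair $i\le j$ has $f(\mathrm{Mix}(S_i,S_j))<B$. In particular, every listed solution has value less than $B$. The next lemma bounds the loss caused by a removal in Step 3.

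**Lemma 10.** *Let $X$ and $Y$ be solutions of threshold runs with $\tau=9B/(8r)$. If $f(\mathrm{Mix}(X,Y))<B$ and $f(X)\le f(Y)+\eta B$, then $f(X\mid Y)\le(1/2+\eta)B$.*

*Proof.* Scale $f$ so that $B=1$. Let $a=f(Y)<1$ and $b=f(X\mid Y)$, and suppose that $b>1/2+\eta$. Since $b\le f(X)\le a+\eta$, we have $a>1/2$. It follows that $f(X)\le(1+2\eta)a$, and so $b/f(X)>1/(2a)$.

If $r-|Y|\ge|X|$, then (6) gives $f(\mathrm{Mix}(X,Y))\ge a+b>1$. Otherwise, Observation 8 gives
$$\frac{r-|Y|}{|X|}\ge\frac{r\tau-a}{f(X)}=\frac{9/8-a}{f(X)}.$$
Then (6) and the AM–GM inequality yield
$$f(\mathrm{Mix}(X,Y))\ge a+\frac{9/8-a}{2a}=a+\frac9{16a}-\frac12\ge1.$$
Both cases contradict the hypothesis. ∎

**Lemma 11.** *If the window $[t,T]$ has $\mathrm{OPT}\ge(21/8+\eta)B$, then Algorithm 2 returns a feasible set of value at least $B$.*

*Proof.* If $s_0\ge t$, then $S_0$ is such a set. Suppose instead that $s_0<t$. Step 3 never removes the last run, so there is an index $j\ge1$ with $s_{j-1}<t\le s_j$.

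We claim that there is a set $X$ such that $f(X\mid S_j)\le(1/2+\eta)B$ and $f(u\mid X\cup S_j)\le\tau$ for every item $u$ in the window. If $s_j=s_{j-1}+1$, then run $j$ has read the whole window, and $X=\varnothing$ works by Observation 8.

Otherwise, consider the last time $T_0$ at which the start preceding $s_j$ changed. Step 2 preserves that start, so the change was a removal in Step 3 between the runs starting at $s_{j-1}$ and $s_j$. Let $X$ and $Y\subseteq S_j$ be the solutions of these two runs at time $T_0$. Lemma 10 gives $f(X\mid S_j)\le f(X\mid Y)\le(1/2+\eta)B$. Both $f(X)$ and $f(S_j)$ are less than $B$. By Observation 8, window items that arrived by time $T_0$ have marginal at most $\tau$ with respect to $X$. Later items have marginal at most $\tau$ with respect to $S_j$. This proves the claim.

For an optimal set $O$, we now obtain the contradiction
$$\mathrm{OPT}\le f(S_j)+f(X\mid S_j)+\sum_{o\in O}f(o\mid X\cup S_j)<B+\Big(\frac12+\eta\Big)B+\frac98B=\Big(\frac{21}8+\eta\Big)B.\qquad∎$$

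*Proof of Theorem 9.* Let $\eta=\varepsilon/5$. Execute Algorithm 2 for all targets $B=(1+\eta)^j/3\le rW$ with $j\ge0$, and report the best set. If $\mathrm{OPT}>0$, then $\mathrm{OPT}\ge1$, so some target satisfies $(21/8+\eta)B\le\mathrm{OPT}$. Applying Lemma 11 to the largest such target gives a ratio of at most $(1+\eta)(21/8+\eta)\le21/8+\varepsilon$.

After Step 3, the listed values lie in $[0,B)$ and fall by more than $\eta B$ every two positions. Hence each list has $O(1/\eta)$ runs. There are $O(\eta^{-1}\log(2rW))$ targets, and each run holds at most $r$ items. ∎

## 5 Hardness

We quote the following result without proof.

**Theorem 12** ([AJX26]). *For every constant $\gamma\in(0,1)$, no one-pass semi-streaming algorithm finds a $(2-\gamma)$-approximate maximum matching in unweighted graphs.*

A simple graph has fewer than $n^2$ edges. A sliding-window algorithm with $L=n^2$ is therefore also a one-pass algorithm for the whole graph. Combining this with Theorem 2 determines the threshold.

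**Corollary 13.** *For $W$ and $L$ polynomially bounded in $n$, the infimum of the constant ratios achievable by semi-streaming sliding-window algorithms is exactly $2$, for both unweighted and weighted matching.*

## 6 Conclusion

Averaging over simultaneous greedy runs removes the gap between the sliding-window and one-pass approximation ratios for matching. It also carries the one-pass guarantees of local ratio for hypergraphs, and of thresholding for coverage functions, over to sliding windows.

Two questions remain. First, the number of runs in Algorithm 1 is exponential in $1/\varepsilon$, with a constant too large for practical use, and we do not know whether a polynomial dependence is possible. Second, for general monotone submodular functions, the best sliding-window ratio lies between $2$ and $21/8$, and its value is open.
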